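\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \cB {\mathcal B}
\def \cE {\mathcal E}
\def \cF {\mathcal F}
\def \cG {\mathcal G}
\def \cO {\mathcal O}
\def \tr {{\rm Tr}\,}
\def \Id {{\rm Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Super-Gaussian subspaces of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random vector in $\RR^n$ with an arbitrary density. Klartag proved that $X$ has a one-dimensional marginal whose tails are at least $c e^{-Ct^2}$ for $t \leq c \sqrt{n}$, in units of the median of its absolute value. We replace the single direction by a subspace, and the unspecified constants in the tail by the Gaussian ones. If $0 < \eps \leq 1/2$ and $n \geq \eps^{-C} k$, then there is a $k$-dimensional subspace $E$ such that for every $0 \neq \theta \in E$, the random variable $Y = \langle X, \theta \rangle$ satisfies
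$$ \min \{ \PP(Y \geq tM), \PP(Y \leq -tM) \} \geq \PP( Z \geq (1 + \eps) m t ) \qquad \text{for all} \ 1 \leq t \leq c \sqrt{\eps n / k}. $$
Here $Z$ is a standard Gaussian, $M$ and $m$ are medians of $|Y|$ and $|Z|$, and $c, C > 0$ are universal constants. The range of $t$ has the optimal order in $n$ and $k$ for each fixed $\eps$, and in $n$ and $\eps$ for each fixed $k$.
\end{abstract}

\section{Introduction}

Let $Z$ be a standard Gaussian random variable, set $\Psi(x) = \PP(Z \geq x)$, and let $m = 0.674\ldots$ be the median of $|Z|$, so that $\Psi(m) = 1/4$. If $X$ is a standard Gaussian vector in $\RR^n$ and $\theta \neq 0$, then $Y = \langle X, \theta \rangle$ satisfies
$$ \PP(Y \geq t M) = \Psi(m t) \qquad \qquad (t \geq 0), $$
where $M$ is the median of $|Y|$. For the uniform distribution on a centered Euclidean ball of high dimension, the tail has nearly the same exponent as long as $t$ is much smaller than $\sqrt{n}$. In both examples the choice of $\theta$ is immaterial. We will show that for an arbitrary density, this Gaussian formula survives as a lower bound throughout a large subspace of directions.

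\medskip
By a median of $|Y|$ we mean any $M$ for which both $\PP(|Y| \geq M)$ and $\PP(|Y| \leq M)$ are at least $1/2$. Following Klartag \cite{K_super}, a random variable $Y$ with no atom at zero is called {\it Super-Gaussian of length $L$} with parameters $\alpha, \beta > 0$ if both $\PP(Y \geq tM)$ and $\PP(Y \leq -tM)$ are at least $\alpha e^{-t^2/\beta}$ for $0 \leq t \leq L$. The main theorem of \cite{K_super} provides, for any random vector $X$ with a density in $\RR^n$, one direction $\theta$ such that $\langle X, \theta \rangle$ is Super-Gaussian of length $c \sqrt{n}$ with some universal parameters. Our main result is the following.

\begin{theorem} \label{thm_main}
Let $0 < \eps \leq 1/2$ and let $k, n \geq 1$ satisfy $n \geq \eps^{-C} k$. Let $X$ be a random vector with a density in $\RR^n$. Then there exists a fixed $k$-dimensional subspace $E \subseteq \RR^n$ with the following property. For every $0 \neq \theta \in E$, writing $Y = \langle X, \theta \rangle$ and letting $M$ be any median of $|Y|$,
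\begin{equation} \label{eq_main}
\min \{ \PP(Y \geq tM), \PP(Y \leq -tM) \} \geq \Psi \big( (1 + \eps) m t \big)
\end{equation}
for all $1 \leq t \leq c \sqrt{\eps n / k}$. Here $c, C > 0$ are universal constants.
\end{theorem}

The Gaussian example shows that $m$ cannot be replaced by a smaller number. For $0 \leq t \leq 1$, monotonicity gives the lower bound $\Psi((1+\eps)m) \geq 1/4 - \eps$, and here $1/4$ cannot be increased for any $t > 0$, see Section \ref{sec_opt}. Thus the theorem identifies the asymptotically lightest tail profile that a density can force, which is $\Psi(m \max \{t, 1\})$. By taking $\eps$ to be a small power of $k/n$, we also obtain the lower bound $(1 - C (k/n)^c) \Psi(mt)$ for $1 \leq t \leq (n/k)^c$, with no loss in the exponent. By keeping $\eps$ fixed we obtain:

\begin{corollary} \label{cor_main}
For any $0 < \beta < 2/m^2 = 4.39\ldots$ there exist $\alpha, c_\beta > 0$, depending only on $\beta$, such that the following holds. If $X$ has a density in $\RR^n$ and $1 \leq k \leq c_\beta n$, then there is a $k$-dimensional subspace $E$ such that $\langle X, \theta \rangle$ is Super-Gaussian of length $c_\beta \sqrt{n/k}$ with parameters $\alpha, \beta$ for every $0 \neq \theta \in E$.
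\end{corollary}

The case $k=1$ is Klartag's theorem for large $n$, now with the optimal threshold for $\beta$. The next proposition exhibits two obstructions to extending the range of $t$.

\begin{proposition} \label{prop_opt}
There is a universal constant $C > 0$ such that for any $n \geq 2$:
\begin{enumerate}
\item[(i)] Let $X$ be uniform in a centered Euclidean ball in $\RR^n$, and let $1/n \leq \eps \leq 1/2$. If (\ref{eq_main}) holds for some $\theta \neq 0$ and some $t \geq 1$, then $t \leq C \sqrt{\eps n}$.
\item[(ii)] There is a random vector $X$ with a density in $\RR^n$ such that for every $k \geq 1$, every $k$-dimensional subspace contains a vector $\theta \neq 0$ with $|Y| \leq C \sqrt{n/k} \cdot M$ almost surely.
\end{enumerate}
\end{proposition}

Hence the length in Corollary \ref{cor_main} has the optimal order for every $k$. For $k=1$, the length $\sqrt{\eps n}$ in Theorem \ref{thm_main} is optimal up to a universal constant. When $k$ and $1/\eps$ are both large, we do not know the correct order between $\sqrt{\eps n / k}$ and $\min \{ \sqrt{\eps n}, \sqrt{n/k} \}$. We have not tried to optimize the exponent in the assumption $n \geq \eps^{-C} k$.

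\medskip
Super-Gaussian directions of general measures first appeared in \cite{K_euro}, with length $c (\log n)^{1/4}$. The same paper constructs nearly radial marginals, whose dimension is at most logarithmic in $n$. For convex bodies, see Pivovarov \cite{Pivo} and Paouris \cite{Paouris}. Recently, Letwin and Mikulincer \cite{LM} found $9n/10$ orthonormal directions with two-sided Gaussian estimates, up to universal constants, for any centered convex body. The approximation of typical marginals by Gaussians or their scale mixtures goes back to Sudakov \cite{Sud} and to Diaconis and Freedman \cite{DF}; see \cite{DHV, Meckes} for multi-dimensional versions. A typical marginal does not suffice for our purposes. If $X$ is uniform on $\{ \pm e_1, \ldots, \pm e_n \}$, then in most directions $|Y| \leq C \sqrt{\log n} \cdot M$.

\medskip
As in \cite{K_super, K_euro}, all that we need from the density is that subspaces of low dimension carry little mass. Theorem \ref{thm_main} is the case $d=n$ of the following statement.

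\begin{theorem} \label{thm_general}
Let $0 < \eps \leq 1/2$, $k \geq 1$ and $d \geq \eps^{-C} k$. Let $X$ be a random vector in a finite-dimensional real vector space, such that $\PP(X \in F) \leq \dim(F) / d$ for every linear subspace $F$. Then there is a fixed $k$-dimensional space $E$ of linear functionals such that for every $0 \neq \ell \in E$ and $Y = \ell(X)$, any median $M$ of $|Y|$ is positive, and (\ref{eq_main}) holds for all $1 \leq t \leq c \sqrt{\eps d / k}$. Here $c, C > 0$ are universal constants.
\end{theorem}

Throughout, $c, C, c_0, C_0$ etc.\ are positive universal constants, and those without a subscript may change from line to line. Once a parameter $\eps$ or $\delta$ is assumed to be less than $c$, we use its smallness freely in order to absorb constants. We write $| \cdot |$ for the Euclidean norm, $\| \cdot \|$ for the operator norm, $\gamma$ for the law of $Z$ and $\vphi$ for its density. A Gaussian matrix has independent standard Gaussian entries. We use without further comment the Chernoff bound, and the existence of a $\rho$-net in $S^{k-1}$ with at most $(3/\rho)^k$ points for $0 < \rho < 1$.

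\section{Proof strategy}

A random unit vector $U$ in $\RR^n$ is {\it sub-isotropic with parameter $d$} if
\begin{equation} \label{eq_sub}
\EE \langle U, x \rangle^2 \leq |x|^2 / d \qquad \qquad \text{for all} \ x \in \RR^n.
\end{equation}
A linear change of variables from \cite{K_super, K_euro} reduces Theorem \ref{thm_general} to the following.

\begin{proposition} \label{prop_main}
Let $0 < \eps < c$ be such that $1/(2\eps)$ is an integer, and let $d \geq \eps^{-200} k$. Let $X$ be a random vector in $\RR^n$ with $\PP(X=0) = 0$ such that $X/|X|$ is sub-isotropic with parameter $d$. Then there is a $k$-dimensional subspace $E \subseteq \RR^n$ such that for every $0 \neq \theta \in E$, any median $M$ of $|\langle X, \theta \rangle|$ is positive and
$$ \PP( \langle X, \theta \rangle \geq t M) \geq \Psi \big( (1 + C \eps) m t \big) \qquad \qquad \text{for all} \ 1 \leq t \leq c \sqrt{\eps d / k}. $$
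\end{proposition}

Write $\nu$ for the law of $X$, and regard $R = |X|$ and $U = X/|X|$ as functions on the probability space $(\RR^n, \nu)$. The subspace $E$ will be the image of an $n \times k$ random matrix
$$ \Gamma = G + V + W, $$
where $G$ is Gaussian and the three summands are independent. In Sections \ref{sec_plant}--\ref{sec_proof}, the symbol $\PP$ refers to the choice of these matrices, and $\nu$ refers to $X$ with the matrices held fixed.

\medskip
For $v \in S^{k-1}$, the expectation of $\nu( \langle U, G v \rangle \geq t)$ is exactly $\Psi(t)$. However, this expectation may come from very rare values of $G$. We make such values typical by {\it planting}. Each of $V$ and $W$ has the form $\sum_i U_i v_i^T$, where $v_i \in \RR^k$ are fixed and the $U_i$ are almost orthonormal samples of the angular part of $X$. A planted point $U_i$ with $\langle v_i, v \rangle \approx t$ lies near the hyperplane $\{ \langle \cdot, \Gamma v \rangle = t \}$. Each such point changes the Gaussian likelihood by a factor of only about $e^{t^2/2}$. Consequently, many planted points are very unlikely to lie in a set of measure much less than $e^{-t^2/2}$ that can be read off from $\Gamma v$.

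\medskip
The matrix $V$ is small, and it plants points at a fine grid of levels. It gives precise estimates for $t \leq C/\eps^2$, see Section \ref{sec_mod}. The matrix $W$ handles $C/\eps^2 \leq t \leq T$, where $T$ has the order of $\sqrt{\eps d/k}$. Its squared norm is of order $k T^2$, so it raises the median by a factor of at most about $1 + C k T^2 / d$. We can therefore afford only $O(k)$ points at the top level, and these have to serve for a whole dyadic interval of values of $t$. This is achieved in Section \ref{sec_large} by comparing two conditionally independent copies of the planted points. In Section \ref{sec_proof} we take care of the radial part $R$ and of the median.

\medskip
The idea of correcting a random direction by vectors adapted to $X$ is due to Klartag \cite{K_super}, who uses two deterministic vectors. Planting, and the resampling of a planted signal given the observation (the Nishimori identity), are standard tools in the study of disordered systems \cite{AC, ZK}. Inequality (\ref{eq_pos}) below is an elementary relative of Talagrand's positivity principle, see \cite{Pan}.

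\section{Planted vectors}
\label{sec_plant}

Our first lemma shows that it is not too costly to condition independent samples on being almost orthonormal. The proof uses the barrier method of Batson, Spielman and Srivastava \cite{BSS}, with random steps as in Srivastava and Vershynin \cite{SV}.

\begin{lemma} \label{lem_orth}
Let $U_1, \ldots, U_N$ be independent copies of a random unit vector satisfying (\ref{eq_sub}), and set $H = (\langle U_i, U_l \rangle)_{i,l} - \Id$. Let $0 < \beta \leq 1/2$, and assume that $\kappa := 12 \sqrt{N/(\beta d)} \leq 1$. Then the event $\cO = \{ \| H \| \leq \kappa \}$ has probability at least $(1-\beta)^N$.
\end{lemma}

\begin{proof}
Set $r = \kappa/2$ and $r_i = r(1 + i/N)$, and let $H_i$ be the top left $i \times i$ corner of $H$. Call stage $i$ good if for both signs, $r_i \Id \pm H_i$ is positive definite and the trace of its inverse is at most $2i/r$. Stage $0$ is good, and if stage $N$ is good then $\cO$ holds. It thus suffices to condition on $U_1,\ldots,U_i$, assume that stage $i < N$ is good, and show that stage $i+1$ is good with probability at least $1-\beta$.

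Put $h = (\langle U_l, U_{i+1} \rangle)_{l \leq i}$. Since $\|H_i\| \leq 1$, it follows from (\ref{eq_sub}) that $\EE \langle h, b \rangle^2 \leq 2|b|^2/d$ for all $b \in \RR^i$. Let $P = (r_{i+1} \Id \pm H_i)^{-1}$. The inequality $1/x - 1/(x+s) \geq s/(x+s)^2$ for $x, s > 0$ gives
\begin{equation} \label{eq_shift}
\tr P \leq \frac{2i}{r} - \frac{r}{N} \tr P^2.
\end{equation}
Note that $8/(\beta d) \leq r^2/(4N)$. By four applications of Markov's inequality, with probability at least $1 - \beta$ we have, for both signs,
$$ \langle Ph, h \rangle \leq \frac{r^2}{4N} \tr P \leq \frac{r}{2} \qquad \text{and} \qquad |Ph|^2 \leq \frac{r^2}{4N} \tr P^2. $$
In this case the Schur complement $r_{i+1} - \langle Ph, h \rangle$ is at least $r/2$. Hence $r_{i+1} \Id \pm H_{i+1}$ is positive definite, and by (\ref{eq_shift}) the trace of its inverse is
$$ \tr P + \frac{1 + |Ph|^2}{r_{i+1} - \langle Ph, h \rangle} \leq \tr P + \frac{2}{r} + \frac{r}{2N} \tr P^2 \leq \frac{2(i+1)}{r}. $$
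Thus stage $i+1$ is good.
\end{proof}

On the event $\cO$ we have, for all $a \in \RR^N$ and $x \in \RR^n$,
\begin{equation} \label{eq_bessel}
\Big| \sum_i a_i U_i \Big|^2 \leq (1 + \kappa) |a|^2 \leq 2 |a|^2 \qquad \text{and} \qquad \sum_i \langle U_i, x \rangle^2 \leq 2 |x|^2.
\end{equation}
We need three standard facts, for which we refer to \cite[Chapters 7 and 8]{Ver}. First, if $1 \leq k \leq K$, then a $K \times k$ Gaussian matrix has norm at most $3 \sqrt{K}$ with probability at least $1 - e^{-K/2}$. Second, an $n \times k$ Gaussian matrix $G$ and a fixed $n \times n$ matrix $A$ satisfy Chevet's inequality
\begin{equation} \label{eq_chevet}
\EE \| A G \| \leq C \big( \| A \|_{HS} + \sqrt{k} \| A \| \big).
\end{equation}
Third, by the Vapnik--Chervonenkis inequality, the empirical measure of $K$ independent samples from a measure on $\RR^k$ differs from that measure, uniformly over all slabs, by at most $C \sqrt{k/K}$ in expectation.

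\begin{lemma} \label{lem_coef}
There is a universal constant $C_0 \geq 10$ such that for any integer $K \geq C_0 k$ there exist $w_1, \ldots, w_K \in \RR^k$ satisfying, for all $v \in S^{k-1}$,
$$ \sum_{i=1}^K \langle w_i, v \rangle^2 \leq 900 K \qquad \text{and} \qquad \# \{ i \, ; \, 1 \leq \langle w_i, v \rangle \leq 30 \} \geq \frac{2K}{5}. $$
\end{lemma}

\begin{proof}
Let $w_i/10$ be independent standard Gaussian vectors. Since $\PP(1 \leq 10 Z \leq 30) > 0.45$, the first and third facts above show that each requirement holds with probability at least $3/4$, provided that $C_0$ is large enough.
\end{proof}

The following change of measure is the source of all our lower bounds.

\begin{lemma} \label{lem_change}
Let $X_1, \ldots, X_N$ be independent with law $\nu$, let $U_i = X_i/|X_i|$, and let $g$ be an independent standard Gaussian vector in $\RR^n$. Fix $a \in \RR^N$ and set $y = g + \sum_i a_i U_i$. Let $\omega$ be a random vector that is conditionally independent of $(X_1,\ldots,X_N)$ given $y$. Let $A = A(y, \omega) \subseteq \RR^n$ be a set, depending measurably on $(y, \omega)$, which always satisfies $\nu(A) \leq p$. Fix $J \subseteq \{1,\ldots,N\}$ and $\Lambda \in \RR$, and set $z = \sum_{i \in J} a_i U_i$. Then,
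$$ \PP \left( X_i \in A \ \text{for all} \ i \in J, \ \text{and} \ \langle z, g \rangle + |z|^2/2 \leq \Lambda \right) \leq e^{\Lambda} p^{\#(J)}. $$
\end{lemma}

\begin{proof}
Let $\vphi_n$ be the density of $g$. The joint law of the $X_i$, $y$ and $\omega$ is
$$ d\nu^{\otimes N} \cdot \vphi_n \Big( y - \sum_{i} a_i U_i \Big) dy \cdot \pi_y(d \omega) $$
for a probability kernel $\pi_y$. Define a second probability measure by omitting the indices in $J$ from the sum. The ratio of the first measure to the second is $\vphi_n(g) / \vphi_n(g + z) = \exp( \langle z, g \rangle + |z|^2/2)$, which is at most $e^\Lambda$ on our event. Under the second measure, the vectors $(X_i)_{i \in J}$ are independent with law $\nu$, and they are independent of $(y, \omega)$. Hence they all lie in $A$ with probability at most $p^{\#(J)}$.
\end{proof}

\section{Moderate deviations regime}
\label{sec_mod}

In this section we construct the matrix $V$. We assume that $U = X/|X|$ satisfies (\ref{eq_sub}).

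\begin{proposition} \label{prop_mod}
Let $0 < \delta < c$ and $d \geq \delta^{-62} k$. There is a random $n \times k$ matrix $V$, independent of $G$, with $\| V \| \leq \delta^{-10} \sqrt{k}$ and with the following property. Fix $v \in S^{k-1}$, a Borel set $D$ with $\nu(D) \geq \delta$, and an interval $\Delta = [x, x + \delta^3)$ with $|x| \leq 1/\delta$. Then with probability at least $1 - \exp(-k/\delta^3)$,
\begin{equation} \label{eq_local}
\nu \big( D \cap \{ \langle U, (G + V) v \rangle \in \Delta \} \big) \geq (1 - \delta) \nu(D) \gamma(\Delta).
\end{equation}
\end{proposition}

\begin{proof}
Set $h = \delta^3$, $\eta = \delta^5$ and $K = \lceil \delta^{-10} k \rceil$, and let $w_1,\ldots,w_K$ be as in Lemma \ref{lem_coef}. Let $v_1, \ldots, v_N$ be the list of all vectors $r w_i$, where $r$ runs over the integer multiples of $\eta/30$ in $[-2/\delta, 2/\delta]$. Then $N \leq C \delta^{-6} K$. For any $v \in S^{k-1}$, the numbers $a_i = \langle v_i, v \rangle$ satisfy $|a|^2 \leq C \delta^{-8} K$. Moreover, for any $|x| \leq 1/\delta$ there is a set $I$ of $L = \lceil 2K/5 \rceil$ indices with $|a_i - x| \leq \eta$ for $i \in I$.

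Let $X_1,\ldots,X_N$ be independent with law $\nu$ and independent of $G$, let $U_i = X_i/|X_i|$, and set $V = \sum_i U_i v_i^T$. Apply Lemma \ref{lem_orth} with $\beta = \delta^{13}$. Then $\kappa \leq \delta^{16}$ and
\begin{equation} \label{eq_cost}
\PP(\cO) \geq e^{-2 \beta N} \geq \exp(-C \delta^7 K).
\end{equation}
The matrix in the statement is $V$ conditioned on $\cO$, and the bound on its norm follows from (\ref{eq_bessel}). We work with the unconditioned measure until the end of the proof.

Fix $v, D, x$ and $I$. Set $g = Gv$ and $y = (G+V)v = g + \sum_{i=1}^N a_i U_i$, and denote
$$ A = D \cap \{ \langle U, y \rangle \in \Delta \}, \qquad S = \# \{ i \in I \, ; \, X_i \in A \}, \qquad p_1 = \nu(D) h \vphi(0) \geq \delta^4/3. $$
We first show that $S$ is usually large. Let $H_I$ be the restriction of $H$ to $I \times I$. On $\cO$ we may write $(\langle U_i, g \rangle)_{i \in I} = (\Id + H_I)^{1/2} \zeta$, where $\zeta$ is a standard Gaussian vector in $\RR^I$, independent of the $X_i$. (Outside $\cO$ we take $\zeta$ to be an auxiliary Gaussian vector.) Hence on $\cO$,
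$$ \langle U_i, y \rangle = a_i + \zeta_i + e_i \quad (i \in I), \qquad \text{where} \ |e| \leq \kappa ( |\zeta| + |a| ). $$
The events $\{ X_i \in D, \, 2 \eta < \zeta_i < h - 2 \eta \}$ are independent, and each has probability at least $(1 - 5 \delta^2) p_1$. Therefore, outside an event of probability $2\exp(-c \delta^6 K)$, at least $(1 - \delta/8) p_1 L$ of them occur and $|\zeta| \leq 2 \sqrt{L}$. If $\cO$ holds as well, then $|e|^2 \leq C \delta^{24} K$, so that $|e_i| > \eta$ for at most $C \delta^{14} K \leq \delta p_1 L / 8$ indices. Thus,
\begin{equation} \label{eq_count}
\PP \big( \cO \cap \{ S < (1 - \delta/4) p_1 L \} \big) \leq 2 \exp(-c \delta^6 K).
\end{equation}

Next, let $\cB$ be the event that $\cO$ holds and (\ref{eq_local}) fails. Since $\gamma(\Delta) \leq h \vphi(0) e^{-x^2/2 + \delta^2}$, on $\cB$ we have
$$ \nu(A) \leq p := (1 - \delta) p_1 e^{-x^2/2 + \delta^2}. $$
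Set $\ell = \lfloor \delta p_1 L / 4 \rfloor \geq c \delta^5 K$. Fix $J \subseteq I$ of size $\ell$ and put $z = \sum_{i \in J} a_i U_i$. If $\cO$ holds and $X_i \in A$ for all $i \in J$, then
\begin{align*}
\langle z, g \rangle + \frac{|z|^2}{2} & = \langle z, y \rangle - \frac{|z|^2}{2} - \Big \langle z, \sum_{i \notin J} a_i U_i \Big \rangle \leq \sum_{i \in J} \Big( a_i \langle U_i, y \rangle - \frac{a_i^2}{2} \Big) + 2 \kappa |a|^2 \\
& \leq \sum_{i \in J} \frac{\langle U_i, y \rangle^2}{2} + C \delta^8 K \leq \ell \Big( \frac{x^2}{2} + 3 \delta^2 \Big).
\end{align*}
The set $A$ is a function of $y$. Apply Lemma \ref{lem_change}, replacing $A$ by the empty set when $\nu(A) > p$, and sum over $J$. We obtain
$$ \EE \left[ 1_{\cB} \binom{S}{\ell} \right] \leq \binom{L}{\ell} \left[ (1 - \delta) e^{4 \delta^2} p_1 \right]^{\ell}. $$
When $S \geq (1 - \delta/4) p_1 L$, we have $\binom{S}{\ell} / \binom{L}{\ell} \geq ((S - \ell)/L)^\ell \geq ((1 - \delta/2) p_1)^\ell$. Together with (\ref{eq_count}), this yields
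$$ \PP(\cB) \leq 2 \exp(-c \delta^6 K) + e^{-\delta \ell / 4} \leq 3 \exp(-c \delta^6 K). $$
By (\ref{eq_cost}) and the choice of $K$, we conclude that $\PP(\cB \,|\, \cO) \leq \exp(-k/\delta^3)$.
\end{proof}

We now let $v$ vary, and add a fixed matrix $W$.

\begin{corollary} \label{cor_mod}
Let $0 < \eps < c$ be such that $Q = 1/(2 \eps)$ is an integer. Set $\delta = \eps^3$, assume that $d \geq \delta^{-62} k$, and let $V$ be as above. Fix a Borel partition $S_0, \ldots, S_{Q-1}$ of $\RR^n \setminus \{ 0 \}$ and an $n \times k$ matrix $W$ with $\| W \|^2 \leq \eps d$. Then with probability at least $4/5$, the matrix $\Gamma = G + V + W$ has the following property.

For every $v \in S^{k-1}$ there exist $\tilde{v} \in S^{k-1}$ and a Borel set $\Omega$ with $\nu(\Omega) \geq 1 - 2 \eps$ such that, writing $\xi = \langle U, W \tilde{v} \rangle$, for any intervals $\Delta_0, \ldots, \Delta_{Q-1} \subseteq \RR$,
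\begin{equation} \label{eq_compare}
\sum_j \nu \big( S_j \cap \{ \langle U, \Gamma v \rangle \in \Delta_j + [-3\eps, 3 \eps] \} \big) \geq (1 - \delta) \sum_j \int_{S_j \cap \Omega} \gamma(\Delta_j - \xi) d \nu - 2 e^{-1/(2 \delta^2)}.
\end{equation}
\end{corollary}

\begin{proof}
Set $\rho = e^{-1/\delta^2}$ and fix a $\rho$-net in $S^{k-1}$ with at most $e^{2k/\delta^2}$ points. For a point $\tilde{v}$ of the net, consider the $1/\eps^2$ cells
$$ S_j \cap \{ i \eps \leq \xi < (i+1) \eps \} \qquad \qquad (0 \leq j < Q, \ -1/\eps \leq i < 1/\eps). $$
Call a cell heavy if its measure is at least $\delta$, and let $\Omega$ be the union of the heavy cells. By (\ref{eq_sub}) we have $\int \xi^2 d \nu \leq \eps$, and so $\nu(\Omega^c) \leq \nu(|\xi| \geq 1) + \delta/\eps^2 \leq 2 \eps$. Divide $[-1/\delta, 1/\delta)$ into $2/\delta^4$ half-open windows of length $\delta^3$. By Proposition \ref{prop_mod} and a union bound, with probability at least $9/10$, inequality (\ref{eq_local}) holds for all points of the net, all of their heavy cells and all windows.

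Let $D \subseteq S_j$ be a heavy cell on which $i \eps \leq \xi < (i+1) \eps$. Sum (\ref{eq_local}) over the windows that meet $\Delta_j - [i \eps, (i+1) \eps]$. This gives
$$ \nu \big( D \cap \{ \langle U, \Gamma \tilde{v} \rangle \in \Delta_j + [-2 \eps, 2 \eps] \} \big) \geq (1 - \delta) \int_D \gamma(\Delta_j - \xi) d \nu - \nu(D) e^{-1/(2 \delta^2)}, $$
where the last term accounts for the Gaussian mass outside $[-1/\delta, 1/\delta)$. We add these inequalities over all heavy cells.

It remains to pass to an arbitrary $v \in S^{k-1}$. Let $\Sigma = \int U U^T d \nu$, so that $\tr \Sigma = 1$ and $\| \Sigma \| \leq 1/d$. By (\ref{eq_chevet}) and the bounds on $\|V\|$ and $\|W\|$, with probability at least $9/10$ we have $\| \Sigma^{1/2} \Gamma \| \leq C$. In this case, if $|v - \tilde{v}| \leq \rho$ then by Chebyshev's inequality,
$$ \nu \big( |\langle U, \Gamma (v - \tilde{v}) \rangle| > \eps \big) \leq C \rho^2 / \eps^2 \leq e^{-1/(2 \delta^2)}, $$
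and (\ref{eq_compare}) follows.
\end{proof}

\section{Large deviations regime}
\label{sec_large}

In this section we construct the matrix $W$.

\begin{proposition} \label{prop_large}
There are universal constants $B \geq 1$ and $c_0 > 0$ for which the following holds. Let $\mu$ be the law of a random unit vector in $\RR^n$ that is sub-isotropic with parameter $d$. Let $0 < \eps < c$, set $t_0 = B / \eps^2$ and $T = c_0 \sqrt{d/k}$, and assume that $T \geq t_0$. Then there is a random $n \times k$ matrix $W$, independent of $G$, with two properties:
\begin{enumerate}
\item[(i)] $\| W \|^2 \leq d$, and for each $v \in S^{k-1}$, the vector $Wv$ is a linear combination of points in the support of $\mu$ whose coefficients have absolute values summing to at most $d / \sqrt{T}$.
\item[(ii)] For any fixed matrix $V$ with $\| V \| \leq \sqrt{kT/t_0}$, with probability at least $9/10$, the matrix $\Gamma = G + V + W$ satisfies
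$$ \mu \big( \{ u \, ; \, \langle u, \Gamma v \rangle \geq (1 - \eps) t \} \big) \geq e^{-(1 + 4 \eps) t^2/2} \qquad \text{for all} \ v \in S^{k-1}, \ t \in [t_0, T]. $$
\end{enumerate}
\end{proposition}

No other constant in this section depends on $B$, which we take to be sufficiently large. For each $j \geq 0$ with $t_j := 2^j t_0 \leq T$, take a block $I_j$ of
$$ K_j = \lceil C_0 k T / t_j \rceil $$
indices. Attach to this block the vectors $w_i$ of Lemma \ref{lem_coef} with $K = K_j$, and set $v_i = 4 t_j w_i$ for $i \in I_j$. The total number of indices is $N \leq C k T / t_0$. For all $v \in S^{k-1}$,
\begin{equation} \label{eq_energy}
\sum_{i \in I_j} \langle v_i, v \rangle^2 \leq C t_j^2 K_j \qquad \text{and} \qquad \sum_{i=1}^N \langle v_i, v \rangle^2 \leq C k T^2.
\end{equation}
Let $U_1, \ldots, U_N$ be independent with law $\mu$ and independent of $G$, and set $W = \sum_i U_i v_i^T$. Apply Lemma \ref{lem_orth} with $\beta = 1/2$, so that $\PP(\cO) \geq 2^{-N}$. We choose $c_0$ so small that the second sum in (\ref{eq_energy}) is at most $d/2$, that $N \leq d/T$, and that
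\begin{equation} \label{eq_kappa}
\kappa \leq 1 / \sqrt{T t_0} \leq 1/t_0.
\end{equation}
The matrix in Proposition \ref{prop_large} is $W$ conditioned on $\cO$. Property (i) follows from (\ref{eq_bessel}) and the Cauchy--Schwarz inequality. As before, $\PP$ denotes the unconditioned measure.

\medskip
Let $\cG$ be the event that $\cO$ holds and
\begin{equation} \label{eq_noise}
\sum_{i \in I_j} \langle U_i, G v \rangle^2 \leq 18 K_j \qquad \qquad \text{for all} \ j \ \text{and all} \ v \in S^{k-1}.
\end{equation}
Given $U_1, \ldots, U_N$ for which $\cO$ holds, the matrix with rows $(U_i^T G)_{i \in I_j}$ is distributed as $(\Id + H_{I_j})^{1/2}$ times a $K_j \times k$ Gaussian matrix. Therefore,
\begin{equation} \label{eq_good}
\PP(\cG \, | \, \cO) \geq 1 - \sum_j e^{-K_j/2} \geq 19/20.
\end{equation}
Fix $V$ as in (ii), and fix a dense sequence in $S^{k-1}$. For $t \in [t_0, T]$ and $\tilde{v} \in S^{k-1}$, let $\cB(t, \tilde{v})$ be the event that $\cG$ holds and that some $v$ in the sequence satisfies
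\begin{equation} \label{eq_bad}
|v - \tilde{v}| \leq 1/t_0 \qquad \text{and} \qquad \mu \big( \{ u \, ; \, \langle u, \Gamma v \rangle \geq (1 - \eps) t \} \big) < e^{-(1 + \eps) t^2/2}.
\end{equation}

\begin{lemma} \label{lem_two}
For any $t \in [t_0, T]$ and $\tilde{v} \in S^{k-1}$ we have $\PP( \cB(t, \tilde{v}) ) \leq \exp(-c B \eps k T)$.
\end{lemma}

\begin{proof}
Abbreviate $\cB = \cB(t, \tilde{v})$. On $\cB$, let $v$ be the first point of the sequence that satisfies (\ref{eq_bad}), and let $A$ be the half-space appearing there. Outside $\cB$, set $A = \emptyset$. Choose $j$ with $t_j \leq t \leq 2 t_j$. By Lemma \ref{lem_coef} there is a fixed set $I \subseteq I_j$ of size $L = \lceil 2K_j/5 \rceil$ such that
$$ b_i := \langle v_i, \tilde{v} \rangle - t \in [t, 119 t] \qquad \qquad \text{for all} \ i \in I. $$
Since $C_0 \geq 10$,
\begin{equation} \label{eq_margin}
t^2 L \geq t_0 k T, \qquad \text{or equivalently,} \qquad \sqrt{kT/t_0} \leq t \sqrt{L} / t_0.
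\end{equation}

\medskip \noindent {\it Step 1: a second copy.} Denote
$$ s = \sum_{i \in I} U_i, \qquad w = \sum_{i \in I} b_i U_i, \qquad y = G \tilde{v} + t s, \qquad G^{\perp} = G - G \tilde{v} \tilde{v}^T. $$
Note that $G^\perp$ is independent of $G \tilde{v}$. Let $\cF$ be the $\sigma$-algebra generated by $y$, $G^\perp$ and $(U_i)_{i \notin I}$. Let $(G', U_1', \ldots, U_N')$ be a copy of $(G, U_1, \ldots, U_N)$ such that, given $\cF$, the two are independent and identically distributed. We mark objects defined from the second copy by a prime. The two copies have the same law, and
\begin{equation} \label{eq_copy}
U_i' = U_i \quad (i \notin I), \qquad \qquad G = G' + t (s' - s) \tilde{v}^T.
\end{equation}
Consider the event
$$ \cE = \cB \cap \cB' \cap \{ \langle w, w' \rangle \geq -\eps t^2 L / 8 \}. $$
On $\cB \cap \cB'$ we have $|w|, |w'| \leq C t \sqrt{L}$ by (\ref{eq_bessel}). By conditional independence,
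\begin{equation} \label{eq_pos}
0 \leq \EE \big| \EE [ w 1_{\cB} \, | \, \cF ] \big|^2 = \EE \big[ \langle w, w' \rangle 1_{\cB \cap \cB'} \big] \leq C t^2 L \, \PP(\cE) - \frac{\eps t^2 L}{8} \big( \PP(\cB \cap \cB') - \PP(\cE) \big).
\end{equation}
Since $\PP(\cB \cap \cB') = \EE [ \PP(\cB | \cF)^2 ] \geq \PP(\cB)^2$, we deduce that
\begin{equation} \label{eq_lower}
\PP(\cE) \geq c \eps \PP(\cB)^2.
\end{equation}

\medskip \noindent {\it Step 2: on $\cE$, many points of the second copy lie in $A$.} Assume that $\cE$ holds, and let
$$ I_+ = \{ i \in I \, ; \, \langle U_i', w \rangle \geq -\eps t / 2 \}. $$
If $\#(I_+) \leq L/2$, then by (\ref{eq_bessel}),
$$ -\frac{\eps t^2 L}{8} \leq \sum_{i \in I} b_i \langle U_i', w \rangle \leq -\frac{\eps t^2 L}{4} + \Big| \sum_{i \in I_+} b_i U_i' \Big| \cdot |w| \leq -\frac{\eps t^2 L}{4} + C t^2 \sqrt{\#(I_+) L}. $$
In any case, therefore, $\#(I_+) \geq 2 c_1 \eps^2 L$ for a universal constant $c_1 > 0$. By (\ref{eq_copy}),
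$$ \Gamma v = t s' + w + G' v + e + f, $$
where
$$ e = (\langle \tilde{v}, v \rangle - 1) t (s' - s) + \sum_{i \in I} \langle v_i, v - \tilde{v} \rangle U_i + V v, \qquad \qquad f = \sum_{i \notin I} \langle v_i, v \rangle U_i'. $$
We claim that each of the four vectors
$$ \big( \langle U_i', t s' \rangle - t \big)_{i \in I}, \qquad \big( \langle U_i', G' v \rangle \big)_{i \in I}, \qquad \big( \langle U_i', e \rangle \big)_{i \in I}, \qquad \big( \langle U_i', f \rangle \big)_{i \in I} $$
has norm at most $C t \sqrt{L} / t_0$. The first has norm at most $\kappa t \sqrt{L}$, and we use (\ref{eq_kappa}). The second has norm at most $C \sqrt{L}$ by (\ref{eq_noise}) for the second copy, and $t \geq t_0$. The third has norm at most $\sqrt{2} |e|$. Here $|e| \leq C t \sqrt{L} / t_0$ by (\ref{eq_bessel}), (\ref{eq_energy}), (\ref{eq_margin}) and the inequality $|v - \tilde{v}| \leq 1/t_0$. The fourth involves only off-diagonal entries of the Gram matrix of the second copy. Its norm is thus at most $\kappa \cdot C \sqrt{k} T \leq C \sqrt{kT/t_0}$, and we use (\ref{eq_margin}). The claim is proven, and it implies that
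$$ \sum_{i \in I} \big( \langle U_i', \Gamma v \rangle - t - \langle U_i', w \rangle \big)^2 \leq C t^2 L / t_0^2. $$
The number of summands that exceed $(\eps t/2)^2$ is at most $C L / (\eps t_0)^2 = C \eps^2 L / B^2 \leq c_1 \eps^2 L$. Every other index in $I_+$ satisfies $\langle U_i', \Gamma v \rangle \geq (1 - \eps) t$. Thus on $\cE$ there is a set $J \subseteq I$ of size $\ell = \lceil c_1 \eps^2 L \rceil$ with $U_i' \in A$ for all $i \in J$.

\medskip \noindent {\it Step 3: change of measure.} Fix $J \subseteq I$ of size $\ell$ and set $z = t \sum_{i \in J} U_i'$. On $\cG'$, by (\ref{eq_bessel}), (\ref{eq_kappa}) and (\ref{eq_noise}),
$$ \langle z, G' \tilde{v} \rangle + \frac{|z|^2}{2} \leq t \sqrt{18 K_j \ell} + \frac{1 + \kappa}{2} t^2 \ell \leq t^2 \ell \Big( \frac{1}{2} + \frac{C}{\eps t_0} \Big) \leq \Big( 1 + \frac{\eps}{2} \Big) \frac{t^2 \ell}{2}. $$
Condition on $G^\perp$ and $(U_i)_{i \notin I}$. Then $y = G' \tilde{v} + t \sum_{i \in I} U_i'$, where $G' \tilde{v}$ is a standard Gaussian vector and the $U_i'$ are independent with law $\mu$ and independent of $G' \tilde{v}$. The set $A$ is a function of the first copy, which is conditionally independent of the second copy given $y$. Moreover, $\mu(A) \leq e^{-(1+\eps) t^2/2}$. Lemma \ref{lem_change} therefore applies, with the first copy in the role of $\omega$. Summing over $J$ and using Step 2, we obtain
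$$ \PP(\cE) \leq 2^L \exp(-\eps t^2 \ell / 4) \leq 2^L \exp(-c \eps^3 t^2 L). $$
Since $\eps^3 t^2 \geq B^2 / \eps$, the factor $2^L$ and the factor $c \eps$ in (\ref{eq_lower}) are absorbed into the exponent. Hence $\PP(\cB) \leq \exp(-c \eps^3 t^2 L)$. Finally, $\eps^3 t^2 L \geq B \eps k T$ by (\ref{eq_margin}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_large}]
Let $\tilde{v}$ run over a $(1/t_0)$-net in $S^{k-1}$. Let $t$ run over the grid consisting of $T$ and of the numbers $(1 + \eps)^i t_0$ in $[t_0, T]$. Since $1/\eps^2 \leq t_0 \leq T$, there are at most $(CT)^{3k}$ pairs $(t, \tilde{v})$, while $N \leq C \eps^2 k T$ and $\eps T \geq \sqrt{T}$. By Lemma \ref{lem_two}, the probability given $\cO$ that some $\cB(t, \tilde{v})$ occurs is at most
$$ 2^N (CT)^{3k} \exp(-c B \eps k T) \leq 1/20. $$
In view of (\ref{eq_good}), with conditional probability at least $9/10$,
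$$ \mu \big( \{ u \, ; \, \langle u, \Gamma v \rangle \geq (1 - \eps) t \} \big) \geq e^{-(1 + \eps) t^2/2} $$
for all $t$ in the grid and all $v$ in the dense sequence. The left-hand side is upper semi-continuous in $v$, so the inequality extends to all $v \in S^{k-1}$. For an arbitrary $t \in [t_0, T]$, we use a grid point in $[t, (1+\eps) t]$ and the inequality $(1 + \eps)^3 \leq 1 + 4 \eps$.
\end{proof}

\section{Proof of the main proposition}
\label{sec_proof}

The next lemma expresses two facts. When the scale is set by the median, mixing Gaussians of different variances can only make the tail heavier. Furthermore, a random shift of mean zero has only a second order effect. For $t \geq 1$ define
$$ \psi_t(p) = \Psi \big( t \Psi^{-1}(p) \big) \quad \text{for} \ 0 < p \leq 1/2, \qquad \qquad \psi_t(p) = 0 \quad \text{for} \ p \leq 0. $$

\begin{lemma} \label{lem_convex}
For $t \geq 1$, the function $\psi_t$ is convex and non-decreasing on $(-\infty, 1/2]$. For any $x, a \geq 0$ and any square-integrable random variable $\xi$,
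$$ \EE \Psi(t x + a - \xi) \geq \psi_t \big( \Psi(x) - a - |\EE \xi| - 2 \EE \xi^2 \big). $$
\end{lemma}

\begin{proof}
The function $\psi_t$ is continuous, and $\psi_t'(\Psi(x)) = t e^{-(t^2-1) x^2/2}$ is positive and non-increasing in $x > 0$. This proves the first statement. Set $\sigma^2 = \EE \xi^2$. We may assume that $\sigma^2 \leq 1/4$, since otherwise the right-hand side vanishes. For $x' \geq 0$ and $s \in \RR$,
$$ \Psi(x' - s) - \Psi(x') = \vphi(x') \int_0^s e^{x' u - u^2/2} du \geq \vphi(x') (s - s^2), $$
because the integrand is at most $1$ for $u \leq 0$ and at least $1 - u$ for $u \geq 0$. Set $a' = a + |\EE \xi| + 2 \sigma^2$, and apply this inequality with $x' = tx + a'$ and $s = \xi - \EE \xi + 2 \sigma^2$. We have $\EE(s - s^2) \geq \sigma^2 - 4 \sigma^4 \geq 0$ and $tx + a - \xi \leq x' - s$. Hence,
$$ \EE \Psi(tx + a - \xi) \geq \Psi(tx + a') \geq \Psi(t(x + a')) = \psi_t(\Psi(x + a')) \geq \psi_t(\Psi(x) - a'), $$
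as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Set $Q = 1/(2\eps)$ and $\delta = \eps^3$. After multiplying $X$ by a positive number, we may assume that
\begin{equation} \label{eq_norm}
\int \Psi(1/R) d \nu = q := 1/4 - 5 \eps.
\end{equation}
Put $x_j = \Psi^{-1}(j \eps)$, with $x_0 = \infty$ and $x_Q = 0$, and divide $\RR^n \setminus \{ 0 \}$ into the shells
$$ S_j = \{ j \eps \leq \Psi(1/R) < (j+1) \eps \} = \{ x_{j+1} < 1/R \leq x_j \} \qquad (0 \leq j < Q). $$

\medskip \noindent {\it Step 1: the choice of $\Gamma$.} Let $m' = \Psi^{-1}(q) + \eps$, so that $m \leq m' \leq m + C \eps$. By (\ref{eq_norm}),
$$ q \leq \nu(R \geq 1/m') / 2 + \Psi(m') \leq \nu(R \geq 1/m') / 2 + q - \eps/5. $$
Thus $\nu(R \geq 1/m') \geq \eps/3$. Consider the seminorm
$$ \| x \|_* = \sum_{j=0}^{Q-1} \Big| \int_{S_j} \langle U, x \rangle d \nu \Big| \qquad \qquad (x \in \RR^n). $$
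By (\ref{eq_sub}), each vector $\int_{S_j} U d \nu$ has length at most $1/\sqrt{d}$. A second use of (\ref{eq_sub}) gives $\int \| U \|_* d \nu \leq Q/d$. Setting $d' = \eps d / 6$, we learn from Markov's inequality that the set
$$ \Omega_* = \{ R \geq 1/m', \ \| U \|_* \leq Q/d' \} $$
has measure at least $\eps/6$. The law $\mu$ of $U$ conditioned on $\Omega_*$ is therefore sub-isotropic with parameter $d'$.

Let $W$ be given by Proposition \ref{prop_large} for $\mu$ and $d'$. Here $t_0 = B/\eps^2$ and $T = c_0 \sqrt{d'/k} \geq c \eps^{-99}$. By property (i) of that proposition,
\begin{equation} \label{eq_W}
\| W \|^2 \leq \eps d \qquad \text{and} \qquad \| W v \|_* \leq Q / \sqrt{T} \leq \eps \quad \text{for all} \ v \in S^{k-1}.
\end{equation}
Let $V$ be given by Proposition \ref{prop_mod} for $\nu$ and $\delta$, with $G, V, W$ independent. Then $\| V \| \leq \eps^{-30} \sqrt{k} \leq \sqrt{kT/t_0}$. We apply Corollary \ref{cor_mod} conditionally on $W$, and Proposition \ref{prop_large}(ii) conditionally on $V$. Both conclusions hold with probability at least $7/10$, and we fix a matrix $\Gamma = G + V + W$ for which they do.

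Let $v \in S^{k-1}$ and $Y = \langle X, \Gamma v \rangle = R \langle U, \Gamma v \rangle$. Let $\xi$ and $\Omega$ be as in Corollary \ref{cor_mod}. By (\ref{eq_sub}), (\ref{eq_W}) and the Cauchy--Schwarz inequality,
\begin{equation} \label{eq_xi}
\int \xi^2 d \nu \leq \eps \qquad \text{and} \qquad \sum_j \Big| \int_{S_j \cap \Omega} \xi d \nu \Big| \leq \eps + \int_{\Omega^c} |\xi| d \nu \leq 3 \eps.
\end{equation}

\medskip \noindent {\it Step 2: the median.} Apply (\ref{eq_compare}) with all $\Delta_j$ equal to $[4 \eps, \infty)$, and then to $(-\infty, -4 \eps]$. Adding the two inequalities gives $\nu(Y \neq 0) \geq 1 - C \eps > 1/2$. Hence every median $M$ of $|Y|$ is positive. In particular $\Gamma v \neq 0$ for all $v \in S^{k-1}$, so the image $E$ of $\Gamma$ has dimension $k$.

Next, take $\Delta_j = \{ s \, ; \, |s| \leq x_{j+1} - 3 \eps \}$. The function $s \mapsto \gamma(\Delta_j - s)$ is even, and its second derivative is bounded by $1$ in absolute value. Therefore on $S_j$,
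$$ \gamma(\Delta_j - \xi) \geq 1 - 2 \Psi(x_{j+1}) - 3 \eps - \xi^2 \geq 1 - 2 \Psi(1/R) - 5 \eps - \xi^2. $$
The events on the left-hand side of (\ref{eq_compare}) imply that $|Y| < 1$. By (\ref{eq_norm}) and (\ref{eq_xi}),
$$ \nu(|Y| < 1) \geq (1 - \delta)(1 - 2q - 8 \eps) - 2 e^{-1/(2 \delta^2)} > 1/2. $$
Thus $M < 1$, and it suffices to prove that
\begin{equation} \label{eq_goal}
\nu(Y \geq t) \geq \Psi \big( (1 + C \eps) m t \big) \qquad \qquad \text{for all} \ 1 \leq t \leq T.
\end{equation}

\medskip \noindent {\it Step 3: the range $1 \leq t \leq 2 t_0$.} Take $\Delta_j = [t x_j + 3 \eps, \infty)$ for $j \geq 1$ and $\Delta_0 = \emptyset$. The events on the left-hand side of (\ref{eq_compare}) now imply that $Y \geq t$. Apply Lemma \ref{lem_convex} to $\nu$ conditioned on each set $S_j \cap \Omega$ of positive measure. Then use Jensen's inequality, assigning the remaining mass $\nu(\Omega^c)$ to the value $\psi_t(0) = 0$. This yields
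\begin{align*}
\sum_j \int_{S_j \cap \Omega} \gamma(\Delta_j - \xi) d \nu & \geq \psi_t \left( \sum_j j \eps \, \nu(S_j \cap \Omega) - 3 \eps - \sum_j \Big| \int_{S_j \cap \Omega} \xi d \nu \Big| - 2 \int \xi^2 d \nu \right) \\
& \geq \psi_t(q - 10 \eps) \geq \Psi \big( (m + C \eps) t \big).
\end{align*}
Here we used (\ref{eq_xi}), as well as the bound $\sum_j j \eps \, \nu(S_j \cap \Omega) \geq q - 2 \eps$, which follows from (\ref{eq_norm}). Since $t \leq 2B/\eps^2$ and $\delta = \eps^3$, the error term in (\ref{eq_compare}) is at most $\delta \Psi(t) \leq \delta \Psi((m + C\eps) t)$. Hence
$$ \nu(Y \geq t) \geq (1 - 2 \delta) \Psi \big( (m + C \eps) t \big). $$
As $\Psi(x + a) \leq e^{-a/2} \Psi(x)$ for $x, a \geq 0$, the factor $1 - 2 \delta$ is absorbed by increasing $C$. This proves (\ref{eq_goal}) in the present range.

\medskip \noindent {\it Step 4: the range $2 t_0 \leq t \leq T$.} The number $t' = m' t / (1 - \eps)$ lies in $[t_0, T]$. Since $R \geq 1/m'$ on $\Omega_*$, Proposition \ref{prop_large}(ii) gives
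$$ \nu(Y \geq t) \geq \frac{\eps}{6} \mu \big( \{ u \, ; \, \langle u, \Gamma v \rangle \geq (1 - \eps) t' \} \big) \geq \frac{\eps}{6} e^{-(1 + 4 \eps) (t')^2/2} \geq e^{-(1 + C \eps)^2 m^2 t^2 / 2}, $$
where we used that $\eps t^2 \geq \log(6/\eps)$. The bound $\Psi(x) \leq e^{-x^2/2}$ for $x \geq 0$ completes the proof of (\ref{eq_goal}). Finally, $T = c \sqrt{\eps d / k}$, and the conclusion of the proposition is unaffected by multiplying $\theta = \Gamma v$ by a positive number.
\end{proof}

\section{Change of position and optimality}
\label{sec_opt}

We use the following result of Klartag \cite[Lemma 6.3]{K_super}, which is a variant of \cite[Lemma 5.4]{K_euro}. Let $d \geq 1$, and let $X$ be a random vector in a finite-dimensional space with $\PP(X = 0) = 0$ and $\PP(X \in F) < \dim(F)/d$ for all non-zero subspaces $F$. Then there is a scalar product with respect to which $X/|X|$ is sub-isotropic with parameter $d$.

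\begin{proof}[Proof of Theorem \ref{thm_general}]
The quoted result applies with $d/2$ in place of $d$. We use the scalar product that it provides in order to identify the space and its dual with $\RR^n$. Choose a small universal constant $c_2 > 0$, and a number $\eps' \in [c_2 \eps/2, c_2 \eps]$ such that $1/(2 \eps')$ is an integer. Since $\eps \leq 1/2$, the assumption $d \geq \eps^{-C} k$ with a large enough $C$ implies that $d/2 \geq (\eps')^{-200} k$. Proposition \ref{prop_main}, with $\eps'$ and $d/2$, gives the required bound for the right tail. The bound for the left tail follows because $E = -E$.
\end{proof}

Corollary \ref{cor_main} follows from Theorem \ref{thm_main} by fixing $\eps$ with $(1 + \eps)^2 m^2 / 2 < 1/\beta$, and using the inequality $\Psi(x) \geq c e^{-x^2/2} / (1 + x)$ for $x \geq 0$.

\begin{proof}[Proof of Proposition \ref{prop_opt}]
(i) We may assume that $n$ exceeds a universal constant, as otherwise $|Y| \leq CM$. After scaling, $Y$ has density $\alpha_n (1 - s^2/(n-1))_+^{(n-1)/2}$. Comparison with the Gaussian density shows that $\alpha_n = \vphi(0) + O(1/n)$ and $M = m + O(1/n)$. The density is at most $\alpha_n \exp(-s^2/2 - s^4/(4n))$, and $|(\log \Psi)'(x)| \leq 1 + x$ for $x \geq 0$. Therefore, for $t \geq 1$ and $\eps \geq 1/n$,
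$$ \PP(Y \geq tM) \leq e^{C/n - c t^4/n} \Psi(tM) \leq e^{C \eps t^2 - c t^4/n} \Psi \big( (1 + \eps) m t \big). $$
Thus (\ref{eq_main}) forces $t^2 \leq C \eps n$.

(ii) Let $w_1, \ldots, w_K \in \RR^n$ be given by Lemma \ref{lem_coef} in dimension $n$, with $K = \lceil C_0 n \rceil$. Set $X = w_\iota + \Theta/2$, where $\iota$ is uniform in $\{1, \ldots, K\}$, and $\Theta$ is independent and uniform in the unit ball. For a unit vector $\theta$, the lemma applied to $\theta$ and to $-\theta$ gives $\PP(|Y| \geq 1/2) \geq 4/5$. Hence $M \geq 1/2$.

Given a $k$-dimensional subspace $E$, let $\theta_0$ be a vertex of the bounded polytope
$$ \{ \theta \in E \, ; \, |\langle w_i, \theta \rangle| \leq 1 \ \text{for all} \ i \}. $$
At least $k$ of the constraints are equalities at $\theta_0$, and so $900 K |\theta_0|^2 \geq k$. For $\theta = \theta_0/|\theta_0|$ we obtain $|Y| \leq 30 \sqrt{K/k} + 1/2 \leq C \sqrt{n/k} \cdot M$.
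\end{proof}

\begin{remark} {\rm
Inequality (\ref{eq_main}) does not extend to $0 < t < 1$. Let $X$ be a standard Gaussian vector multiplied by an independent factor that equals $1$ or $\lambda$ with equal probabilities. For a unit vector $\theta$, the median satisfies $\PP(|Z| \geq M) = \PP(|Z| \leq M/\lambda)$. Hence $M \to \infty$ and $M/\lambda \to 0$ as $\lambda \to \infty$. Consequently $\PP(Y \geq tM) \to 1/4$ for every fixed $t > 0$.
} \end{remark}

\begin{remark} {\rm
By Theorem \ref{thm_main} and Proposition \ref{prop_opt}(i), the ball is asymptotically extremal for a single direction when $t = o(\sqrt{n})$. One might hope that it remains so over the entire range, up to $t = (1 - o(1)) \sqrt{n} / m$ where its tails end. For two-sided bounds this is false. Let $w_1, \ldots, w_K$ be independent standard Gaussian vectors in $\RR^n$, with $K = n^2$, and set $X = w_\iota + \Theta/n$ with $\iota$ and $\Theta$ as above. With probability tending to one, all distances $|w_i - w_l|$ are at most $(1 + o(1)) \sqrt{2n}$. Also with probability tending to one, by the Vapnik--Chervonenkis inequality, $M = m + o(1)$ uniformly over $\theta \in S^{n-1}$. For such a choice of the $w_i$, in every direction one of the two tails vanishes already at $t = (1 + o(1)) \sqrt{n/2} / m$.
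} \end{remark}

\end{document}
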